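# Dynamical mean-field theory of the small polaron at finite coordination

Claude

*Autonomous unpublished manuscript*

## Abstract

The continued-fraction solution of the Holstein polaron, exact in infinite dimensions, is extended to lattices of finite coordination $z$. Phonon configurations are graded by the number of backward hops the electron needs to create them. Keeping at most $p$ such hops gives a causal propagator with error $O(z^{-p-1})$ on Bethe and hypercubic lattices. The bound is explicit and independent of coupling, phonon frequency and temperature. As $p\to\infty$ the exact propagator is recovered at every $z$, the linear chain included. On the Bethe lattice, $p=0$ gives the dynamical mean-field equations, and order $p$ is a closed self-consistent problem for at most $p+1$ oscillators. For this lattice the $1/z$ corrections to the propagator and to the ground state energy are obtained in closed form. The exact energy is bounded on both sides by means of the mean-field one, and every gap of the mean-field spectrum is shown to survive at large finite $z$.

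## I. Introduction: the polaron at finite coordination

An electron coupled to local oscillators [1] is a many-body problem with no obvious small parameter once the hopping, the phonon energy and the binding energy are comparable. Ciuchi, de Pasquale, Fratini and Feinberg [2] found such a parameter in the inverse coordination number. At $z=\infty$ their dynamical mean-field theory (DMFT) reduces the lattice to one oscillator in a self-consistent medium, which they solved by a continued fraction expansion (CFE) at any temperature. The theory is related to Sumi's dynamical coherent potential approximation [3]. It predicts narrow polaron subbands separated by gaps.

The same equations are now used at finite $z$. Mitrić *et al.* [4] found numerically that they are accurate even in one dimension. Barišić [5] identified the omitted diagrams, namely those in which phonon lines on different sites cross, and showed that they matter for adiabatic polarons. Work on Bethe lattices of finite connectivity has kept the $z=\infty$ form of the interaction self-energy [6]. To our knowledge, neither a bound on the error nor the first correction in $1/z$ has been given at arbitrary coupling.

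Several other methods can be improved systematically: variational bases [7], momentum average and cloud expansions [8,9], and real-time hierarchies or tensor networks [10]. Their convergence is assessed numerically for each set of parameters. For correlated electrons, Schiller and Ingersent [11] expressed the $1/d$ correction through a two-impurity problem, but such corrections are difficult to make causal [12]. Recent rigorous results on large coordination [13] and on oscillator cutoffs [14] concern other models or thermal equilibrium.

The aim of this work is to make the solution of Ref. [2] the first term of a controlled and convergent scheme. We obtain:

i) causal approximations with error $O(z^{-p-1})$ for every $p$, uniformly in the phonon parameters, Eqs. (7) and (12);

ii) closed impurity equations for every $p$ on the Bethe lattice, Eq. (13);

iii) the $1/z$ corrections to the propagator and the ground state energy on that lattice, Eqs. (16) and (26);

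iv) bounds on its exact ground state energy and spectrum, Eqs. (24), (25) and (28).

Some of the tools are borrowed. Retraced paths go back to Brinkman and Rice [15], and recursions on trees to Ref. [16]. The lowest level of our hierarchy is a free Fock space, in line with the relation between the coherent potential approximation and free probability found by Neu and Speicher [17]. Splitting the hopping into inward and outward parts is standard for large graphs [18]. The new element is the grading of phonon configurations, in which DMFT is coupled to its corrections by operators that contain only the hopping.

Section II defines the model. Section III constructs the hierarchy, bounds its error and derives the impurity equations. Section IV gives the results on the real frequency axis, and Section V concludes. Two appendices treat the infinite-dimensional limit of the hypercubic lattice and the spectrum of the mean-field Hamiltonian.

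## II. The Holstein model

For one electron the Hamiltonian is

$$
H=-J\sum_{\langle xy\rangle}\big(|x\rangle\langle y|+|y\rangle\langle x|\big)+\sum_x L_x+\sum_x|x\rangle\langle x|\,V_x ,\tag{1}
$$

with $V=-g(a+a^\dagger)$ and $g\ge0$. At $T=0$, $L=\omega_0a^\dagger a$ and $|0\rangle$ is the oscillator vacuum.

At $T>0$ we use the thermofield representation [19,9]. Each oscillator has states $|n,n'\rangle$, the coupling $V$ acts on the first index, and $L=\omega_0(n-n')$. The reference state is $|0\rangle\propto\sum_ne^{-n\omega_0/2T}|n,n\rangle$.

In both cases $L|0\rangle=0$. We fix an orthonormal basis with $L|k\rangle=\varepsilon_k|k\rangle$ that contains $|0\rangle$, and call a site *excited* if $k\ne0$. We write $h=L+V$ and $v^2=\langle0|V^2|0\rangle$. The last two terms of Eq. (1) generate a product of one-site evolutions and the hopping is bounded, so $H$ is self-adjoint.

Let $\Psi$ be the state with the electron at the origin $o$ and no excited site. The local propagator is

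$$
G(\tau)=-i\langle\Psi|e^{-iH\tau}|\Psi\rangle\quad(\tau\ge0),\qquad G(\omega)=\langle\Psi|(\omega-H)^{-1}|\Psi\rangle ,\tag{2}
$$

with $\eta=\mathrm{Im}\,\omega>0$. We set $s=t/2$, $\gamma=\omega_0/t$ and $\alpha=g/\omega_0$, and consider two families of lattices.

i) The Bethe lattice has $K=z-1\ge1$ and $J=s/\sqrt K$. Its free band is $[-t,t]$, and $K=1$ is the linear chain. Deleting one of the subtrees attached to $o$ leaves the *branch*, where every site has $K$ outward neighbors. Quantities on the branch carry a bar.

ii) The hypercubic lattice has $z=2d$ and $J=s/\sqrt{2d}$.

In this notation the equations of Ref. [2] are

$$
F(\omega)=\frac1{\omega-h-\Delta(\omega-L)},\qquad G_\infty=F_{00}=\frac1{\omega-\Delta-\Sigma}=\int\frac{\rho(\epsilon)\,d\epsilon}{\omega-\Sigma-\epsilon}.\tag{3}
$$

Here $F$ acts on one oscillator and $\rho$ is the free density of states at $z=\infty$. At $T=0$ the matrix $F^{-1}$ is tridiagonal and $F_{00}$ is the CFE. At $T>0$, $F_{00}$ is the thermal average of continued fractions given in Ref. [2]. On the Bethe lattice $\Delta=s^2G_\infty$.

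## III. The backtracking hierarchy and the exact solution at finite coordination

### A. Block structure of the Hamiltonian

Let $|x|$ be the lattice distance from $o$. Both lattices are bipartite, so every hop is either inward or outward. A configuration $(x,S)$ consists of the electron position and the finite set of excited sites.

We define its *level* $\ell(x,S)$ as the smallest number of inward hops in a walk from $o$ to $x$ that visits all of $S$. A walk with $q$ inward hops has length $|x|+2q$, so the optimal walks are the shortest ones.

The local terms of $H$ conserve the level, because they can only change whether $x$ belongs to $S$. If $x'$ is an inward neighbor of $x$, adding one hop to an optimal walk gives

$$
\ell(x,S)\le\ell(x',S)\le\ell(x,S)+1 .\tag{4}
$$

The Hamiltonian is therefore block tridiagonal:

$$
H=\sum_{q\ge0}H_q+\sum_{q\ge1}\big(B_q+B_q^\dagger\big).\tag{5}
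$$

The block $H_q$ acts within level $q$. The operator $B_q$ leads from level $q-1$ to level $q$ and consists of inward hops only. It does not involve $g$, $\omega_0$ or $T$.

The essential property is that *at most $q$ hops lead from level $q-1$ into a given configuration $(x',S)$ of level $q$.*

On the tree, $\ell(x',S)$ counts the bonds of the subtree spanned by $o$, $x'$ and $S$ that are off the path from $o$ to $x'$. A raising hop comes from an outward neighbor of $x'$ whose subtree contains an excited site. Each such neighbor accounts for at least one of these bonds.

On the hypercubic lattice, let the raising hop start at $x'+e$, where $e$ is a signed unit vector with $x'\cdot e\ge0$. Then some shortest walk for $(x',S)$ ends with this hop, and so leaves the half-space $y\cdot e\le x'\cdot e$. A site of $S$ must lie outside the half-space, since otherwise projecting the walk onto it would shorten the walk. Every walk for $(x',S)$ must therefore re-enter the half-space by an inward hop along $-e$. Different vectors $e$ require different hops, so there are at most $q$ of them.

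The Cauchy–Schwarz inequality now gives

$$
\|B_q\psi\|^2\le qJ^2\langle\psi|\nu|\psi\rangle ,\tag{6}
$$

where $\nu$ is the number of inward neighbors of the electron's site. On the tree $\nu\le1$, and on the hypercubic lattice $\nu\le|x|$.

We denote by $H^{(p)}$ the restriction of $H$ to the levels $q\le p$, and by $G^{(p)}$ its propagator. Since $H^{(p)}$ is self-adjoint, the spectral density of $G^{(p)}$ is nonnegative and normalized. No restriction is placed on the number of phonons or on the size of the lattice.

### B. Error of the truncation

Let $\psi(\tau)=e^{-iH\tau}\Psi$ and $\psi_p(\tau)=e^{-iH^{(p)}\tau}\Psi$. We show that for all $z$, $g$, $\omega_0$ and $T$,

$$
\|\psi(\tau)-\psi_p(\tau)\|\le\frac{\theta^{p+1}}{\sqrt{(p+1)!}},\qquad |G(\tau)-G^{(p)}(\tau)|\le\frac{\theta^{2p+2}}{(p+1)!},\tag{7}
$$

where

$$
\theta=J\tau=\frac{s\tau}{\sqrt K}\quad\text{(Bethe lattice or branch)},\qquad \theta=\frac{Js\tau^2}{2}=\frac{s^2\tau^2}{2\sqrt z}\quad\text{(hypercubic)}.
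$$

Put $C_q(\tau)=\theta^q/\sqrt{q!}$, so that $\dot C_q=\sqrt q\,\dot\theta\,C_{q-1}$. Duhamel's formula reads

$$
\psi(\tau)-\psi_q(\tau)=-i\int_0^\tau du\;e^{-iH(\tau-u)}B_{q+1}\psi_q(u).\tag{8}
$$

It also holds with $\psi_{q+1}$ and $H^{(q+1)}$ in place of $\psi$ and $H$. In that form it gives the top component of $\psi_{q+1}$, the one at level $q+1$. We claim that

$$
\|B_{q+1}\psi_q(\tau)\|\le\dot C_{q+1}(\tau).\tag{9}
$$

On the tree, suppose the top component of $\psi_q$ has norm at most $C_q$, as is true for $q=0$. Equation (6) gives Eq. (9), and Eq. (8) then bounds the top component of $\psi_{q+1}$ by $C_{q+1}$. The claim follows by induction.

On the hypercubic lattice we must also control $n=|x|$. Define

$$
M_j(\psi)^2=\langle\psi|n(n-1)\cdots(n-j+1)|\psi\rangle,\qquad M_0(\psi)=\|\psi\| .
$$

Let $A$ be the inward part of the hopping in $H^{(q)}$. A site has at most $2d$ outward and at most $n$ inward neighbors. The argument leading to Eq. (6) therefore gives

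$$
M_j(A\psi)\le s\,M_{j+1}(\psi),\qquad M_j(B_q\psi)\le J\sqrt q\,M_{j+1}(\psi).\tag{10}
$$

Only $A+A^\dagger$ changes $n$. Along the evolution we thus have $|dM_j^2/d\tau|\le2jM_{j-1}(\psi)M_{j-1}(A\psi)$, whence $|\dot M_j|\le jsM_{j-1}$. If $M_j\le Ca^j$ for all $j$ initially, then $M_j\le C(a+s|\tau|)^j$ after a time $\tau$.

Suppose the top component of $\psi_q(u)$ obeys $M_j\le C_q(u)(su)^j$, which holds for $q=0$. By Eq. (10), $B_{q+1}\psi_q(u)$ obeys $M_j\le\dot C_{q+1}(u)(su)^j$, and the case $j=0$ is Eq. (9). Evolution from $u$ to $\tau$ replaces $su$ by $s\tau$. Integrating over $u$ completes the induction.

Equations (8) and (9) prove the first bound of Eq. (7), and the same argument applies to negative times. For the second bound, take the scalar product of Eq. (8), at $q=p$, with $\Psi$. The integrand is the overlap of $B_{p+1}\psi_p(u)$ with $\psi(u-\tau)$. We may subtract $\psi_p(u-\tau)$ from the latter, since it has no component at level $p+1$. Hence

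$$
|G(\tau)-G^{(p)}(\tau)|\le\int_0^\tau du\;C_{p+1}(\tau-u)\,\dot C_{p+1}(u)\le C_{p+1}(\tau)^2,\tag{11}
$$

which completes the proof of Eq. (7).

On the Bethe lattice, the Laplace transform of the convolution in Eq. (11) gives

$$
|G(\omega)-G^{(p)}(\omega)|\le\frac{(p+1)!}{\eta}\left(\frac{s^2}{K\eta^2}\right)^{p+1}.\tag{12}
$$

On the hypercubic lattice it gives a bound proportional to $\eta^{-1}(s^4/z\eta^4)^{p+1}$.

At any fixed $z$, Eq. (7) tends to zero as $p\to\infty$. Both propagators are bounded by one in modulus, so dominated convergence gives $G^{(p)}(\omega)\to G(\omega)$ for every $\eta>0$. Since the first bound concerns the full wavefunction, it also controls nonlocal propagators and all bounded observables.

### C. The impurity equations on the Bethe lattice

At level zero all excited sites lie on the path from $o$ to the electron. Summing over the equivalent positions at distance $n$ gives normalized states $(k_0,\dots,k_n)$, which list the oscillators along the path. We call them *stacks*.

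On the branch, $L$ acts on every entry of a stack and $V$ on the last one. The hopping appends or removes a final entry $0$, with amplitude $-J\sqrt K=-s$. This defines an operator $H_\infty$ that does not depend on $K$.

Eliminating the stacks with $n\ge1$ gives Eq. (3) with $\Delta=s^2G_\infty$. Thus $\bar G^{(0)}=G_\infty$: *at every $K$, the solution of Ref. [2] is exactly the level-zero propagator of the branch.* On the full lattice the only change is that the first hop has amplitude $-s\sqrt{1+1/K}$.

The same elimination works at any level. Let $\mathbf F_p(\omega)$ be the block of $(\omega-\bar H^{(p)})^{-1}$ with the electron at $o$. It acts on the phonon states whose excited sites span, together with $o$, a subtree of at most $p$ bonds.

While the electron is in the subtree of the neighbor $i$, the oscillators outside that subtree are frozen. Let $L^{[i]}$ be their energy, and $q_i$ the number of bonds that their excited sites span with $o$. Inside the subtree the allowed level is then $p-q_i$. The Schur complement formula gives

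$$
\mathbf F_p^{-1}(\omega)=\omega-\sum_xL_x-V_o-J^2\sum_{i=1}^K\mathbf F^{[i]}_{p-q_i}\big(\omega-L^{[i]}\big).\tag{13}
$$

Here $\mathbf F^{[i]}$ acts on subtree $i$, and the right side is restricted to the states on which $\mathbf F_p$ acts. To obtain $G^{(p)}$ on the full lattice, one evaluates the right side once with $K+1$ subtrees, inverts it, and takes the unexcited element.

Equation (13) is closed, and each of its states involves at most $p+1$ oscillators. After summing over equivalent positions, the number of shapes of the excited subtree is bounded independently of $K$.

The causal solution, meaning the analytic one with nonpositive imaginary part, is unique. For such a solution the right side has an inverse bounded by $1/\eta$. On the line $\mathrm{Im}\,\omega=\eta$, the supremum of the difference of two solutions is then at most $s^2/\eta^2$ times itself. It vanishes for $\eta>s$, and everywhere by analyticity.

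For $p=1$ the equation takes a simple form. Let $f(\omega)$ be the block of $\mathbf F_1$ in which only the origin may be excited. Label the origin by 1 and a neighbor by 2. Let $Q$ project oscillator 2 on its excited states, and let $f_2$ be $f(\omega-L_1)$ acting on oscillator 2. Eliminating the $K$ equivalent sectors with one excited neighbor gives

$$
f^{-1}(\omega)=\omega-h_1-s^2f_{00}(\omega-L_1)-\frac{s^4}{K}\,{}_2\langle0|f_2\,Q\,\Gamma^{-1}Q\,f_2|0\rangle_2 ,\tag{14}
$$

$$
\Gamma=\omega-h_1-L_2-s^2\Big(1-\frac1K\Big)G_\infty(\omega-L_1-L_2)-\frac{s^2}{K}\,Qf_2Q .\tag{15}
$$

This is the two-site extension of the CFE. It is causal, and $f_{00}=\bar G^{(1)}$ is correct up to $O(K^{-2})$.

### D. The $1/K$ correction to the propagator

The first correction can be written with the single-site matrix $F$ alone. For all $K$, $g$, $\omega_0$, $T$ and $\eta>0$,

$$
\left|\,G-G_\infty-\frac1K\Big[c(\omega)+s^2\sum_kF_{0k}(\omega)F_{k0}(\omega)\,G_\infty(\omega-\varepsilon_k)\Big]\right|\le\frac{t^3(t+\eta)}{4K^2\eta^5}.\tag{16}
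$$

The function $c$ is the iterative solution of the linear equation

$$
c(\omega)=s^4X(\omega)+s^2\sum_kF_{0k}(\omega)F_{k0}(\omega)\,c(\omega-\varepsilon_k),\tag{17}
$$

$$
X(\omega)=\sum_{k,k'}\sum_{l\ne0}F_{0k}(\omega)\,F_{0l}(\omega-\varepsilon_k)\,F_{kk'}(\omega-\varepsilon_l)\,F_{l0}(\omega-\varepsilon_{k'})\,F_{k'0}(\omega).\tag{18}
$$

Read from right to left, Eq. (18) describes an electron that leaves a site and excites a neighbor. It comes back and interacts again with the first oscillator, and only afterwards returns to de-excite the neighbor.

To derive Eq. (16), let $R_q=(\omega-H_q)^{-1}$ and $R_\infty=(\omega-H_\infty)^{-1}$. Eliminating level one gives

$$
G^{(1)}-G^{(0)}=\langle\Psi|R_0B_1^\dagger\big[\omega-H_1-B_1R_0B_1^\dagger\big]^{-1}B_1R_0|\Psi\rangle .
$$

Since $\|B_1\|\le J$, dropping the last term in the bracket costs at most $J^4/\eta^5$. By Eq. (12), $|G-G^{(1)}|\le2J^4/\eta^5$.

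The operator $B_1$ acts on a stack with $n\ge1$ and $k_n\ne0$. With amplitude $-J$ it moves the electron to site $n-1$ and leaves site $n$ excited. Within $H_1$, the entries $k_0,\dots,k_{n-2}$ and $k_n$ are frozen. The electron then moves as in $H_\infty$, with site $n-1$ as the origin, except that the first hop has amplitude $-s\sqrt{1-1/K}$. If site $n-1$ is $o$, this amplitude is $-s$.

Let $\tilde H_1$ be $H_1$ with the first amplitude always set to $-s$, and define on the stacks

$$
U(\omega)=K\,B_1^\dagger(\omega-\tilde H_1)^{-1}B_1 .
$$

This operator is independent of $K$ and has norm at most $s^2/\eta$. It changes only the last entry but one of a stack.

We have $\|R_0-R_\infty\|\le s/(2K\eta^2)$, and replacing $H_1$ by $\tilde H_1$ changes $R_1$ by at most $s/(K\eta^2)$. These replacements cost $2s^3/(K^2\eta^4)$ in total. They leave $c/K$, with $c=\langle\Psi|R_\infty UR_\infty|\Psi\rangle$.

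Repeated elimination shows that $R_\infty\Psi$ has the amplitudes

$$
(-s)^nF_{k_00}(\omega)\,F_{k_10}(\omega-\varepsilon_{k_0})\cdots F_{k_n0}(\omega-\varepsilon_{k_0}-\dots-\varepsilon_{k_{n-1}}).\tag{19}
$$

The stacks with $n=1$ contribute $s^4X$ to $c$. Those with $n\ge2$ reproduce $c$ at the frequency $\omega-\varepsilon_{k_0}$. This is Eq. (17). Its iteration is the sum over $n$, which converges absolutely because $U$ is bounded and conserves $n$.

Finally, $G^{(0)}=\langle0|[F^{-1}-s^2G_\infty(\omega-L)/K]^{-1}|0\rangle$. Expanding to first order in $1/K$ gives the remaining terms of Eq. (16), with an error of at most $s^4/(K^2\eta^5)$. The four errors add up to $(4s^4+2s^3\eta)/(K^2\eta^5)$, as stated.

### E. Limiting cases

The expression for $G^{(0)}$ just given differs from $G_\infty$ by at most $s^2/(K\eta^3)$. With Eq. (12), this bounds the error of DMFT itself:

$$
|G(\omega)-G_\infty(\omega)|\le\frac{t^2}{2K\eta^3}.\tag{20}
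$$

Appendix A proves the corresponding bound for the hypercubic lattice.

At $g=0$ one has $X=0$, and the correction in Eq. (16) becomes $s^2G_\infty^3/K$, as it should for the free tree. At $T=0$ and to order $g^2$, $X=g^2G_\infty(\omega)^4G_\infty(\omega-\omega_0)^3$. This agrees with second-order perturbation theory.

Using the finite-$z$ density of states in Eq. (3), as in Ref. [4], does not remove the error of order $1/z$. That scheme omits crossings of phonon lines on different sites [5]. The shortest such processes have four hops and four vertices, alternating between $o$ and one neighbor. Either site can come first, so the eighth spectral moment is too small by $2zJ^4v^4$, which is of order $1/z$.

By comparison, reaching level $p+1$ requires at least $2p+2$ hops and one vertex, and so does returning from it. The moments of $G^{(p)}$ are therefore exact through order $4p+5$. Already $p=1$ includes the omitted crossings.

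## IV. Results on the real frequency axis

We now take the Bethe lattice with $T=0$ and $g>0$. Let $\sigma_\infty$ be the support of the spectral density of $G_\infty$. Its minimum $E_\infty$ is the ground state energy of Ref. [2]. Appendix B shows that $\sigma_\infty$ is the spectrum of $\bar H_0$, and that $\sigma_\infty+\omega_0\subset\sigma_\infty$.

Any ball of the full lattice is isomorphic to a ball deep inside the branch. Approximate eigenvectors can thus be transplanted, so the spectrum of $H$ is contained in that of $\bar H$. Since $\bar H$ is also a restriction of $H$, the two spectra have the same minimum $E_0$.

### A. Elimination of the higher levels

Write $D=\sum_qH_q$ and $B=\sum_qB_q$. Let $N$ count the excited sites that are off the path from $o$ to the electron.

At a level $q\ge1$, let $y$ be the last site of this path that carries a side subtree containing an excited site. Let $\mu$ be the number of such subtrees at $y$, so that $1\le\mu\le N$. Moving inward from $y$, or into one of these subtrees, changes the level. Under $D$ the electron is therefore confined to $y$ and its other outward subtrees, and the rest of the lattice is frozen.

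In each such sector, $D$ is $\bar H_0$ with at most $\mu$ subtrees removed from its origin, plus a frozen energy. That energy is a multiple of $\omega_0$ and is at least $N\omega_0$.

By the counting in Sec. III A, the number of raising hops into a configuration is at most its value of $N$. It is also at most $N+1$ for the configuration from which any of these hops starts. Hence

$$
D\ge E_\infty+\omega_0N,\qquad\|B^\dagger\psi\|^2\le J^2\langle\psi|N|\psi\rangle,\qquad\|B\psi\|^2\le J^2\langle\psi|N+1|\psi\rangle .\tag{21}
$$

The first inequality holds at all levels on the branch, and for $q\ge1$ on the full lattice.

Fix $\delta$ with $2J<\delta\le\omega_0$, and a real energy $E\le E_\infty+\omega_0-\delta$. On the levels $q\ge1$ we have $N\ge1$, so $D-E\ge\delta N$. There the operator $\Lambda=(D-E)^{-1/2}$ obeys $\|B^\dagger\Lambda\|\le J/\sqrt\delta$ and $\|\Lambda B\Lambda\|\le J/\delta$.

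Eliminating these levels gives an effective operator on level zero:

$$
H_{\rm eff}(E)=H_0-B_1^\dagger\Lambda\sum_{n\ge0}\big[-\Lambda(B+B^\dagger)\Lambda\big]^n\Lambda B_1 .\tag{22}
$$

The $n$th power contains $2^n$ products, each of norm at most $(J/\delta)^n$. The effective operator of $H^{(p)}$ omits the products that reach level $p+1$, and these have even $n\ge2p$. Therefore

$$
\|H_{\rm eff}-H^{(p)}_{\rm eff}\|\le\kappa_p=\frac\delta4\,\frac{\xi^{p+1}}{1-\xi},\qquad\xi=\frac{t^2}{K\delta^2}<1 .\tag{23}
$$

If $E$ is in the spectrum of $H$, then $H_{\rm eff}(E)-E$ has approximate null vectors of unit norm. Restoring their higher components with $H^{(p)}$ gives vectors of norm at least one. On these, $H^{(p)}-E$ has norm at most $\kappa_p+o(1)$. The roles of $H$ and $H^{(p)}$ can be exchanged.

Thus *each spectral point of $H$ or $H^{(p)}$ below $E_\infty+\omega_0-\delta$ lies within $\kappa_p$ of the spectrum of the other operator.* This holds on the full lattice and on the branch, at every coupling.

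### B. Ground state properties

For a normalized state on the branch, Eq. (21) gives

$$
\langle\bar H\rangle\ge E_\infty+\omega_0\langle N\rangle-2J\langle N\rangle^{1/2}.
$$

We minimize over $\langle N\rangle$ and use the variational principle at level zero. For every $K\ge1$, $g$ and $\omega_0$, this yields

$$
E_\infty-\frac{t^2}{4K\omega_0}\le E_0\le E_\infty .\tag{24}
$$

Let $E^{(p)}$ be the bottom of the spectrum of $\bar H^{(p)}$. The off-diagonal elements of this operator are nonpositive and connect all its configurations. By the Perron–Frobenius argument, $E^{(p)}$ is the lower spectral edge of $\bar G^{(p)}$, and so is determined by Eq. (13).

For $K\gamma^2>1$, Eq. (23) with $\delta=\omega_0$ gives geometric convergence, uniformly across the polaron crossover:

$$
0\le E^{(p)}-E_0\le\frac{\omega_0}{4}\,\frac{(K\gamma^2)^{-p-1}}{1-(K\gamma^2)^{-1}} .\tag{25}
$$

We next find the coefficient of $1/K$ at fixed $t$, $g$ and $\omega_0$. Replacing a trial state by its root mean square over equivalent configurations does not raise its energy, so we may work with stacks. Equations (22) and (23) give $H_{\rm eff}(E)=H_\infty+U(E)/K+O(K^{-2})$ in norm on the branch.

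We eliminate all stacks except the phonon-free ones, $|n\rangle=(0,\dots,0)$. This step is regular near $E_\infty$, for the following reason. The restriction $H'$ of $H_\infty$ to the eliminated stacks is a sum of identical copies, labeled by the position $n$ of the first excited site. Copy $n$ couples only to $|n\rangle$.

Below $E_\infty+\omega_0$, the spectrum of a copy consists of the energies at which $F^{-1}$, with row and column $k=0$ removed, has a null vector. These energies are isolated, because that matrix is analytic in $E$ and has a compact resolvent.

Moreover $H'\ge E_\infty$. An eigenvector at $E_\infty$ would be a ground state of $H_\infty$ with no phonon-free component. The row $k=0$ of the eigenvalue equation would force its amplitude at $k=1$ to vanish, and the following rows would do the same for all $k$. The spectrum of $H'$ therefore starts strictly above $E_\infty$.

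For $H_\infty$ the elimination yields a half-infinite chain with hopping $-s$ and site energy $\Sigma(E)$. Hence $E_\infty-\Sigma(E_\infty)=-t$ and $G_\infty(E_\infty)=-1/s$.

The term $U/K$ adds the matrix $w_{nn'}/K$, where $w_{nn'}=\langle\hat n|U|\hat n'\rangle$ and $|\hat n\rangle$ is $|n\rangle$ together with its eliminated part. Since $U$ changes only the last entry but one, $w$ is tridiagonal. It is constant along its diagonals, apart from $w_{00}$. For large $K$, a change of order $1/K$ in that entry binds no state to the end of the chain. The band edge therefore satisfies

$$
E_0=\Sigma(E_0)-t+\bar w(E_0)/K+O(K^{-2}),
$$

where $\bar w$ is the sum of a row of $w$ away from the end.

In $|\hat n\rangle$, site $n$ has the amplitudes $F_{k0}/F_{00}$, equal to $-sF_{k0}$ at $E_\infty$. By Eq. (19), $\sum_n|\hat n\rangle$ then has amplitude $s^2F_{k0}(E_\infty)F_{l0}(E_\infty-k\omega_0)$ on the stacks $(0,\dots,0,k,l)$ with $l\ne0$, including $k=0$. These stacks contribute $s^6X(E_\infty)$ to $\bar w$. The stacks whose first excited entry $k$ lies further from the end contribute $s^4F_{0k}(E_\infty)^2c(E_\infty-k\omega_0)$.

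With the DMFT mass ratio $m^*/m=1-\Sigma'(E_\infty)$, we obtain

$$
E_0=E_\infty+\frac{m}{m^*}\,\frac{s^4}{K}\Big[s^2X(E_\infty)+\sum_{k\ge1}F_{0k}(E_\infty)^2\,c(E_\infty-k\omega_0)\Big]+O(K^{-2}).\tag{26}
$$

Every quantity on the right comes from the single-site solution. Unlike the bound (25), the remainder here may depend on $g$.

Two limits provide checks. At weak coupling the correction is $g^2s^2G_\infty(E_\infty-\omega_0)^3/K$, as in second-order perturbation theory. For $t\ll\omega_0$ one has $m/m^*\to e^{-\alpha^2}$ and $-sF_{k0}(E_\infty)\to\alpha^k/\sqrt{k!}$. The terms $k=k'=0$ then dominate Eq. (18), and

$$
E_0-E_\infty\simeq-\frac{J^2}{\omega_0}\,e^{-2\alpha^2}\sum_{l\ge1}\sum_{n\ge0}\frac{\alpha^{2(l+n)}}{l!\,n!\,(l+n)} .\tag{27}
$$

The same expression follows from the Lang–Firsov expansion [20] to second order in the hopping. It has the order of magnitude $J^2/\omega_0$ allowed by Eq. (24).

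### C. Spectral properties at $T=0$

Apply Eq. (23) to the branch with $p=0$. Below $E_\infty+\omega_0-\delta$, the exact spectrum lies within $t^2/[4K\delta(1-\xi)]$ of $\sigma_\infty$. A gap in this range can therefore shrink only by an amount of order $1/K$.

A weaker bound holds at all energies. Let $r$ be the distance of $E$ from $\sigma_\infty$, and let $\chi$ belong to one of the sectors of $D$ on the branch. Restoring the $\mu$ removed subtrees changes $D\chi$ by a vector of norm at most $J\sqrt\mu\,\|\chi\|$. The restored operator is $\bar H_0$ plus a multiple of $\omega_0$, so its spectrum lies in $\sigma_\infty$.

Summing over the sectors and using Eq. (21), we find for every normalized $\psi$

$$
r\le\|(D-E)\psi\|+J\langle N\rangle^{1/2}\le\|(\bar H-E)\psi\|+3J\langle N+1\rangle^{1/2}.
$$

The inequality preceding Eq. (24) implies $\langle N\rangle\le2(\langle\bar H\rangle-E_\infty)/\omega_0+4J^2/\omega_0^2$. We now take for $\psi$ a sequence of approximate eigenvectors. Every $E$ in the spectrum of $H$ then satisfies

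$$
\mathrm{dist}(E,\sigma_\infty)\le\frac{3t}{2\sqrt K}\left[1+\frac{2(E-E_\infty)}{\omega_0}+\frac1{K\gamma^2}\right]^{1/2}.\tag{28}
$$

Conversely, every point of $\sigma_\infty$ lies within $2J$ of the spectrum of $H$. Indeed, on a level-zero state of the branch, $H$ differs from $\bar H_0$ only by $B_1$ and by the hop into the deleted subtree. Each has norm at most $J$.

It follows that every gap of the DMFT density of states contains a true gap of the lattice model once $K$ is large enough. The edges of the true gap converge to the mean-field ones.

## V. Conclusion

The continued fraction of Ref. [2] is the first member of a hierarchy that solves the polaron problem at finite coordination. Each member is causal, and each further level gains one power of $1/z$. The error bounds do not deteriorate at strong coupling, low phonon frequency or high temperature, because the levels are coupled by the hopping alone. For the same reason, the bounds of Sec. III B hold for any independent local environments prepared in a stationary state.

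On the Bethe lattice the hierarchy closes into finite-cluster equations and gives the first corrections explicitly. It also shows that the gaps between polaron subbands are not an artifact of infinite dimensions.

The results have limits. On the hypercubic lattice we have proved the error bounds, but have not reduced the higher levels to closed impurity equations. The real-axis estimates require $T=0$. They lose their strength as $\omega_0\to0$ at fixed $K$, the regime in which Ref. [5] found DMFT least accurate. No numerical evaluation of the new equations is reported here.

## Appendix A: The infinite-dimensional limit of the hypercubic lattice

Let $G_\infty$ now be the solution of Eq. (3) with a Gaussian $\rho$ of variance $s^2$. We show that for all $d$, $g$, $\omega_0$ and $T$,

$$
|G(\tau)-G_\infty(\tau)|\le\frac{5(s\tau)^4}{24\,d},\qquad|G(\omega)-G_\infty(\omega)|\le\frac{5s^4}{d\,\eta^5}.\tag{A1}
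$$

Keep only the level-zero configurations with $x\in\{0,\pm1\}^d$. List in order the origin, the intermediate excited sites and the site of the electron. Let $r_i\ge1$ be the distances between consecutive members. The symmetric states are $(k_0;r_1,k_1;\dots;r_b,k_b)$, with $k_i\ne0$ for $0<i<b$, and $n=\sum_ir_i$.

Within this space an outward hop has $2(d-n)$ possible directions. If $b\ge1$ and $k_b=0$, the hop increases $r_b$ by one. Otherwise it appends the pair $(1,0)$. In both cases it can be undone in $r$ ways, where $r$ is the new last distance. Its amplitude is therefore $-s\sqrt r\,\sqrt{1-n/d}$.

Call the resulting operator $H_d$, with the amplitudes set to zero for $n\ge d$, and call its propagator $G_d$. Let $H_\infty$ be the operator without the last square root. It is self-adjoint, since its hopping grows only as $\sqrt n$.

To identify the propagator of $H_\infty$, let $\mathsf T$ be the tridiagonal matrix with elements $-s\sqrt r$ between $r-1$ and $r$. Its spectral density at $r=0$ is the Gaussian $\rho$. Eliminating the states in which the site at distance $r$ is excited gives a self-energy independent of $r$. Eliminating all $r\ge1$ then gives the hybridization:

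$$
\Sigma=\langle0|V\big[\big(\omega-h-\Delta(\omega-L)\big)_{k\ne0}\big]^{-1}V|0\rangle,\qquad\Delta=s^2\big[(\omega-\Sigma-\mathsf T)_{r\ge1}\big]^{-1}_{11}.\tag{A2}
$$

The subscripts denote restrictions. The propagator is $(\omega-\Delta-\Sigma)^{-1}=[(\omega-\Sigma-\mathsf T)^{-1}]_{00}$, which is Eq. (3).

On a line $\mathrm{Im}\,\omega=\eta$, the two maps in Eq. (A2) have Lipschitz constants $v^2/\eta^2$ and $s^2/\eta^2$. Their composition is a contraction for large $\eta$, so the causal solution is unique.

The first inequality of Eq. (10) holds for both $H_d$ and $H_\infty$. Both evolutions of $\Psi$ therefore satisfy $M_j\le(s|\tau|)^j$. It remains to estimate two differences.

i) *Comparison of $H$ with $H_d$.* At fixed $S$, the retained electron positions form a box. A position outside the box has at most one neighbor inside, and a position inside has at most $2n$ neighbors outside. The leakage at time $u$ thus has norm at most $J\sqrt2\,M_1\le s^2u/\sqrt d$. The argument leading to Eq. (11) gives

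$$
|G(\tau)-G_d(\tau)|\le\frac{s^4}{d}\int_0^\tau du\;\frac{(\tau-u)^2}{2}\,u=\frac{(s\tau)^4}{24\,d}.
$$

ii) *Comparison of $H_d$ with $H_\infty$.* Their difference is $\zeta(n)A+\text{h.c.}$, where $A$ is the inward hopping of $H_\infty$ and $0\le\zeta(n)\le n/d$. By Eq. (10), $|\langle\phi|\zeta A|\chi\rangle|\le(s/d)M_1(\phi)M_2(\chi)$. Duhamel's formula gives

$$
|G_d(\tau)-G_\infty(\tau)|\le\frac{s^4}{d}\int_0^\tau du\,\big[(\tau-u)u^2+(\tau-u)^2u\big]=\frac{(s\tau)^4}{6\,d}.
$$

Adding the two estimates gives the first bound of Eq. (A1). Its Laplace transform gives the second.

## Appendix B: The spectrum of the mean-field Hamiltonian

We return to the Bethe lattice with $T=0$ and $g>0$. Let $I$ be an open interval disjoint from $\sigma_\infty$. Then $G_\infty$ is real and analytic on $I$, and $\Sigma=\omega-s^2G_\infty-1/G_\infty$ is real and meromorphic there. The first step of the CFE reads

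$$
\frac{g^2}{\Sigma(\omega)}=\omega-\omega_0-s^2G_\infty(\omega-\omega_0)-\Sigma_1(\omega),\tag{B1}
$$

where $\Sigma_1$ is the rest of the fraction.

The functions $G_\infty(\omega-\omega_0)$ and $\Sigma_1$ both have nonnegative spectral densities, which cannot cancel. Hence $G_\infty(\omega-\omega_0)$ has at most poles in $I$. But the imaginary part of $1/G_\infty=\omega-\Sigma-s^2G_\infty$ gives $|G_\infty|\le1/s$, which excludes poles. So $I-\omega_0$ is also disjoint from $\sigma_\infty$, that is, $\sigma_\infty+\omega_0\subset\sigma_\infty$.

The matrix $F$ is symmetric, and $F^{-1}$ is tridiagonal with nonzero constant off-diagonal elements. The three-term recursion therefore expresses each $F_{kk'}$ as a polynomial in $\omega$ and the functions $G_\infty(\omega-n\omega_0)$. All of these are real and analytic on $I$.

For stacks $\chi$ and $\chi'$, elimination of the first entry gives

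$$
\langle k,\chi|R_\infty(\omega)|k',\chi'\rangle=\delta_{kk'}\langle\chi|R_\infty(\omega-k\omega_0)|\chi'\rangle+s^2\langle\chi|R_\infty(\omega-k\omega_0)|\Psi\rangle\,F_{kk'}(\omega)\,\langle\Psi|R_\infty(\omega-k'\omega_0)|\chi'\rangle .
$$

By Eq. (19) and induction on the length of the stacks, every diagonal element of $R_\infty$ is real and analytic on $I$. The spectrum of $H_\infty$ is thus exactly $\sigma_\infty$.

Finally, a general level-zero state is a stack in which each entry after the first also carries the label of an outward neighbor. For these labels, choose a basis made of the uniform superposition and vectors orthogonal to it. The hopping appends or removes only uniform labels. The last entry with a nonuniform label therefore acts as a new origin, and the entries before it are frozen. Hence $\bar H_0$ is a direct sum of operators $H_\infty+n\omega_0$ with $n\ge0$, and its spectrum is also $\sigma_\infty$.
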